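\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref,url}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}
\def\ep{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Best constants for integer-valued entire functions]
{Best constants for integer-valued entire functions on geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gel'fond found the least possible growth of a transcendental entire function which
takes integer values on a geometric progression. His theorem has been extended to
larger sets and to derivatives, and it is an old problem to find the best constants
in these extensions. We solve this problem for every regularly distributed set which
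is stable under a dilation and is denser than a geometric progression. In particular,
the best constant in B\'ezivin's $q$-analogue of Gramain's theorem is $4/27$. We also
solve it when all derivatives are integral on one progression, where the constant is
$4/\pi^2$. For $s$ derivatives on one progression we show that the constant is
$s/4+O(\sqrt s)$, and that it is exactly $s/4$ among functions for which these
derivatives are rational on the negative half of the progression.
\end{abstract}

\maketitle

\section{Introduction}

For an entire function $f$ let $|f|_r:=\max_{|z|=r}|f(z)|$, and let $q\geq 2$ be an
integer. Gel'fond \cite{Ge33} proved that if $f$ is transcendental and $f(q^n)\in\Z$
for all $n\geq 0$, then
\begin{equation}\label{gelfond}
\limsup_{r\to\infty}\frac{\log|f|_r}{(\log r)^2}\geq\frac1{4\log q},
\end{equation}
and that equality can occur. This is the multiplicative form of P\'olya's theorem
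on $2^z$.

Two kinds of extension have been studied. In the first, derivatives of $f$ are also
required to be integral; see Gel'fond \cite{Ge67}, Bundschuh and Shiokawa \cite{BS},
and Welter \cite{We00,We05a,We05b}. In the second, the progression is replaced by
another set. Pila \cite{Pi} considered the numbers $a^mb^n$, and B\'ezivin \cite{Be14}
proved that an entire function of sufficiently slow growth with
$f(q^n+iq^m)\in\Z[i]$ is a polynomial. Waldschmidt \cite{Wa20} surveys the subject.
In each case one would like to know the best constant. The model is the theorem of
Masser \cite{Ma} and Gramain \cite{Gr} that the constant for functions mapping $\Z[i]$
to itself is $\pi/2e$.

Let $\O$ be $\Z$ or the ring of integers of an imaginary quadratic field, and let $\K$
be its field of fractions. Let $X\subseteq\O\setminus\{0\}$ satisfy
\begin{equation}\label{Xdef}
qX\subseteq X,\qquad \#\{x\in X: |x|\leq e^y\}\sim Ay^t\quad(y\to\infty)
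\end{equation}
for some $q\in\O$ with $|q|>1$ and some real numbers $A>0$ and $t\geq 1$. For
$s\geq 1$, we call an entire function $f$ \emph{$s$-integral} if
$f^{(\sigma)}(x)\in\O$ for all $x\in X$ and $0\leq\sigma<s$. We put
\[
\tau(f):=\limsup_{r\to\infty}\frac{\log|f|_r}{(\log r)^{t+1}},\qquad
C:=\frac{sA\,t^t}{(t+1)^{t+1}},
\]
and we let $\gamma(X,s)$ be the infimum of $\tau(f)$ over all transcendental
$s$-integral $f$.

\begin{theorem}\label{dense}
Suppose that $t>1$. Then $\gamma(X,s)=C$ for every $s\geq 1$, and the infimum is
attained by uncountably many functions.
\end{theorem}

For B\'ezivin's set, and for multiplicatively independent integers $a,b\geq 2$, this
gives
\[
\gamma\big(\{q^n+iq^m\},s\big)=\frac{4s}{27(\log|q|)^2},\qquad
\gamma\big(\{a^mb^n\},s\big)=\frac{2s}{27\log a\log b}.
\]

A single progression has $t=1$ and $C=s/(4\log q)$. This case is more delicate.

\begin{theorem}\label{single}
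Suppose that $\O=\Z$, that $q\geq 2$, and that $X=\{q^n:n\geq 0\}$.
\begin{enumerate}
\item For every $s\geq 1$ we have
\[
\frac{s-\sqrt{8s}}{4\log q}\leq\gamma(X,s)\leq\frac{s}{4\log q}.
\]
\item Let $f$ be $s$-integral, and suppose that $f^{(\sigma)}(q^{-n})\in\Q$ for
$n\geq 1$ and $0\leq\sigma<s$. If $\tau(f)<s/(4\log q)$, then $f$ is a polynomial.
Uncountably many such $f$ have $\tau(f)=s/(4\log q)$.
\end{enumerate}
\end{theorem}

When there are infinitely many derivatives, the growth is measured on a different
scale, and we again obtain the exact constant.

\begin{theorem}\label{all}
Let $q\geq 2$ be an integer, and let $f$ be a transcendental entire function with
$f^{(\sigma)}(q^n)\in\Z$ for all $\sigma,n\geq 0$. Then
\[
\limsup_{r\to\infty}\frac{\log\log|f|_r}{(\log r)^2}\geq\frac{4}{\pi^2\log q}.
\]
Equality holds for uncountably many such functions.
\end{theorem}

\begin{remark}
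Theorem~\ref{single} falls short of a complete answer in its case. Part (2) imposes no
condition on the denominators of the numbers $f^{(\sigma)}(q^{-n})$, but we have not
been able to drop the assumption that they are rational. So for $s\geq 2$ it remains
open whether $\gamma(X,s)=s/(4\log q)$. Part (1) shows that this is asymptotically
true. To our knowledge, neither this asymptotic formula nor the exact lower bounds in
the three theorems were known, apart from the case $s=1$ of Theorem~\ref{single},
which follows from \eqref{gelfond}. We know several of the papers cited above only at
second hand, and so we do not quote their numerical constants.
\end{remark}

The use of Siegel's lemma in this subject is due to Waldschmidt \cite{Wa78}. Using it
to produce a difference equation is the idea of Gramain \cite{Gr} and of Perelli and
Zannier \cite{PZ}. Our examples are built by the usual successive choice of
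interpolation coefficients, as in \cite{Ma} and \cite{Sa}. For Theorem~\ref{single} we
use Laurent's interpolation determinants \cite{La}, with rows chosen by a filtration as
in Bost's method of slopes \cite{Bo}. The main new step is in part (2), where we run the
difference equation backwards. This makes the functions $f(q^{-i}z)$ available, and
their smaller size outweighs their denominators.

\section{Proofs}

List the elements of $X$ in order of increasing modulus, writing each one $s$ times in
succession. Call the resulting nodes $z_0,z_1,\dots$, and let $y_K:=\log|z_K|$. Let
$\sigma_K$ be the number of $j<K$ with $z_j=z_K$, and define
\[
\Pi_K(z):=\prod_{j<K}(z-z_j),\qquad \lambda_K(F):=F^{(\sigma_K)}(z_K),
\]
\[
w_K:=\lambda_K(\Pi_K)=\sigma_K!\prod_{j<K,\ z_j\neq z_K}(z_K-z_j).
\]
Thus $F$ is $s$-integral exactly when every $\lambda_K(F)$ lies in $\O$. The
$s$-integral functions form a ring which contains $z$ and is stable under
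$F(z)\mapsto F(qz)$.

By \eqref{Xdef}, only $o(K)$ of the indices $j<K$ have $|z_j|>|z_K|/2$. Since non-zero
elements of $\O$ have modulus at least $1$, we obtain
\begin{equation}\label{nodes}
K=(sA+o(1))\,y_K^t,\qquad \log|w_K|=(1+o(1))\,Ky_K.
\end{equation}

We begin with the examples which give the upper bounds.

\begin{lemma}\label{examples}
There are uncountably many transcendental $s$-integral functions $f$ with
$\tau(f)\leq C$ and with $f^{(\sigma)}(q^{-l})\in\K$ for $l\geq 1$ and
$0\leq\sigma<s$.
\end{lemma}

\begin{proof}
Let $E_K(z):=\prod_{1\leq l\leq\sqrt K}(z-q^{-l})^s$ and
$f:=\sum_K c_K\Pi_KE_K$. We have $\lambda_K(\Pi_jE_j)=0$ for $j>K$, and
$\lambda_K(\Pi_KE_K)=w_KE_K(z_K)$. So we can choose $c_0,c_1,\dots\in\K$ in turn, with
at least two choices at each step, so that
\[
\lambda_K\Big(\sum_{j\leq K}c_j\Pi_jE_j\Big)\in\O
\qquad\text{and}\qquad c_Kw_KE_K(z_K)=O(1).
\]
Let $x=\log r$ be large. Since $|E_K(z_K)|\geq e^{-O(\sqrt K)}$, it follows from
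\eqref{nodes} that
\[
\log|c_K\Pi_KE_K|_r\leq\sum_{j<K}\big(\max(x,y_j)-y_K\big)+o(Ky_K)+O(1+x\sqrt K).
\]
The maximum of $sAy^t(x-y)$ over $0\leq y\leq x$ is $Cx^{t+1}$. Hence the right side is
at most $(C+o(1))x^{t+1}$ for each of the $O(x^t)$ indices with $y_K\leq 2x$. If
$y_K>2x$, then a proportion $2^{-t}+o(1)$ of the $j<K$ contribute at most $-y_K/2$ to
the sum, and no $j$ contributes a positive amount. So the right side is then at most
$-K$. Therefore $f$ is entire and $s$-integral, and $\tau(f)\leq C$.

The terms with $K\geq l^2$ vanish to order $s$ at $q^{-l}$, so
$f^{(\sigma)}(q^{-l})\in\K$ for $\sigma<s$. Different choices give different functions,
and only countably many polynomials are $s$-integral.
\end{proof}

\begin{lemma}\label{zero}
Suppose that $\tau<C$, and that $K_1$ is sufficiently large in terms of $\tau$. Let $F$
be $s$-integral, with $\lambda_j(F)=0$ for $j<K_1$ and
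\begin{equation}\label{size}
\log|F|_r\leq\tau(\log r)^{t+1}\qquad\text{for}\quad r\geq|z_{K_1}|.
\end{equation}
Then $F=0$.
\end{lemma}

\begin{proof}
Suppose that $K\geq K_1$ and that $G=F/\Pi_K$ is entire. Let $R=|z_K|^{1+1/t}$. Then
$|G|_R\leq(2/R)^K|F|_R$, so $B_K:=(2|z_K|)^K|G|_R$ satisfies
\begin{align*}
\log B_K&\leq\tau(1+1/t)^{t+1}y_K^{t+1}-Ky_K/t+O(K)\\
&=-(C-\tau+o(1))(1+1/t)^{t+1}y_K^{t+1}.
\end{align*}
Since $|\lambda_K(F)|=|w_KG(z_K)|\leq s!\,B_K<1$, we have $\lambda_K(F)=0$. By
induction, $F/\Pi_K$ is entire for every $K$. Finally, $|F(z)|\leq B_K$ for
$|z|\leq|z_K|$, and $B_K\to 0$.
\end{proof}

We use Siegel's lemma in the following form. A system of $m$ homogeneous linear
equations in $U>m$ unknowns, with coefficients in $\Z$ bounded by $B\geq 1$, has a
non-zero solution in $\Z^U$ with entries bounded by $(UB)^{m/(U-m)}$.

\begin{lemma}\label{depend}
Let $\tau<C$. Suppose that for each large $K_1$ we are given $s$-integral functions
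$F_1,\dots,F_U$ which satisfy \eqref{size}, where $U/K_1\to\infty$ and
$\log U=O(\log K_1)$. Then they are linearly dependent over $\Z$ when $K_1$ is large.
\end{lemma}

\begin{proof}
Let $y=y_{K_1}$. The conditions $\lambda_j(\sum c_uF_u)=0$ for $j<K_1$ amount to at
most $2K_1$ equations over $\Z$. By Cauchy's inequality, their coefficients are
$\exp(O(y^{t+1}))$. So there is a non-zero solution with
$\log\max|c_u|=o(y^{t+1})$. Then $\sum c_uF_u$ satisfies \eqref{size} with $(\tau+C)/2$
in place of $\tau$, and it vanishes by Lemma~\ref{zero}.
\end{proof}

\begin{lemma}\label{equation}
Let $f$ be a transcendental entire function.
\begin{enumerate}
\item If $f$ is $s$-integral and $\tau(f)<C$, then there are
$a_0,\dots,a_\mu,b\in\Z[z]$, with the $a_i$ not all zero, such that
\begin{equation}\label{qdiff}
\sum_{i=0}^\mu a_i(z)f(q^iz)=b(z).
\end{equation}
\item If such an equation holds with $\deg a_i\leq d$ for all $i$, then $d\geq 1$ and
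\[
\log|f|_r\leq\frac{d(\log r)^2}{2\log|q|}+O(\log r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{depend} to the functions $z^jf(q^iz)$ with
$0\leq j<y^{t-1/3}$ and $0\leq i<y^{2/3}$, where $y=y_{K_1}$. There are about
$y^{t+1/3}$ of them, and they satisfy \eqref{size} for any fixed $\tau>\tau(f)$.

If $d=0$, then \eqref{qdiff} shows that the $k$th Taylor coefficient of $f$ vanishes
whenever $k>\deg b$ and $\sum a_iq^{ik}\neq 0$. This is impossible, so $d\geq 1$. We may
assume that $a_\mu\neq 0$, and then $\mu\geq 1$ because $f$ is not rational. Solving for
$f(q^\mu z)$ gives $|f|_{|q|r}=O(r^d|f|_r)$ for large $r$, and the bound follows by
iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
By Lemma~\ref{examples}, it suffices to show that no transcendental $s$-integral $f$
has $\tau(f)<C$. Such an $f$ would satisfy $\log|f|_r=O((\log r)^2)$, by
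Lemma~\ref{equation}. Let $\eta=(t-1)/2>0$ and $y=y_{K_1}$, and consider the functions
$z^jf(z)^k$ with $0\leq j<y^{t-\eta/2}$ and $0\leq k<y^\eta$. There are about
$y^{t+\eta/2}$ of them. For $\log r\geq y$ they satisfy
\[
\log|z^jf^k|_r\leq(\log r)^{t+1-\eta/2}+O\big((\log r)^{2+\eta}\big)
=o\big((\log r)^{t+1}\big).
\]
By Lemma~\ref{depend}, $f$ is algebraic over $\Q(z)$. An entire algebraic function is a
polynomial, so we have a contradiction.
\end{proof}

From now on $\O=\Z$, $q\geq 2$ and $X=\{q^n: n\geq 0\}$. We write $\lg$ for the
logarithm to base $q$. If $K=sn+\sigma$ with $0\leq\sigma<s$, then $z_K=q^n$,
$\sigma_K=\sigma$ and $0<w_K\leq\sigma!\,q^{sn^2}$. For $R\geq 2q^n$, the divided
differences satisfy
\begin{equation}\label{delta}
\delta_K(F):=\frac1{2\pi i}\int_{|z|=R}\frac{F(z)\,dz}{\Pi_{K+1}(z)},\qquad
|\delta_K(F)|\leq 2^{K+1}R^{-K}|F|_R.
\end{equation}
By Newton's interpolation formula, $\lambda_K-w_K\delta_K$ is a linear combination of
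$\delta_0,\dots,\delta_{K-1}$.

\begin{lemma}\label{pivot}
Let $F_1,\dots,F_U$ be entire functions, linearly independent over $\Q$, with
$\tau(F_u)<C$. For each $K\geq 0$, let $\Lambda_K$ be the sum of $\omega_K\delta_K$ and
a linear combination of $\delta_0,\dots,\delta_{K-1}$, where $\omega_K\neq 0$. Suppose
that $\Lambda_K(F_u)\in\Z$ for all $K$ and $u$. Then there are integers
$0\leq p_0<\dots<p_{U-1}$ such that
\[
\big|\det\big(\omega_{p_r}\delta_{p_r}(F_u)\big)_{r,u}\big|\geq 1.
\]
If $1,z,\dots,z^{P-1}$ are among the $F_u$, then $p_r=r$ for $r<P$.
\end{lemma}

\begin{proof}
A rational combination of the $F_u$ which is killed by every $\Lambda_K$ is killed by
every $\lambda_K$, and so it vanishes by Lemma~\ref{zero}. Hence the integer matrix
$(\Lambda_K(F_u))$ has rank $U$. Let $p_0<\dots<p_{U-1}$ index those rows which are not
linear combinations of earlier rows. By triangularity, the matrix $(\delta_K(F_u))$
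gives the same indices. In that matrix, each row with $K<p_r$ is a combination of the
rows $p_0,\dots,p_{r-1}$. So the displayed determinant equals
$\det(\Lambda_{p_r}(F_u))$, which is a non-zero integer. The last claim holds because
$\delta_K(z^K)=1$ and $\delta_K(z^j)=0$ for $j<K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
The upper bound in (1) comes from Lemma~\ref{examples}. So do the examples in (2), once
the rest of (2) is proved. Let $f$ be transcendental and $s$-integral, and let
$\kappa>2\tau(f)\log q$, so that
\begin{equation}\label{kappa}
\lg|f|_{q^x}\leq\kappa x^2/2+O(1)\qquad(x\geq 0).
\end{equation}
Implied constants may depend on $f$, $q$, $s$ and $\kappa$.

\smallskip
(1) We must show that $2\kappa\geq s-\sqrt{8s}$, and we may assume that $s\geq 9$. Put
\[
J:=\lceil\sqrt{2s+2}\rceil,\qquad s':=s-J+1,\qquad g:=s'-2\kappa.
\]
It is enough to prove that $g\leq 2s'/J$, since then
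\[
2\kappa\geq s+3-J-\frac{2s+2}{J}\geq s+2-2\sqrt{2s+2}\geq s-\sqrt{8s}.
\]
So assume that $g>0$, and use the nodes of multiplicity $s'$. For large $D$, consider
the $U=JD$ functions $z^jf^{(k)}(z)$ with $0\leq j<D$ and $0\leq k<J$. They are
$s'$-integral.

They are also linearly independent. Otherwise the Taylor coefficients $c_k$ of $f$
would satisfy $\sum_{i=0}^m h_i(k)c_{k+i}=0$ for large $k$, with polynomials $h_i$ and
$h_0\neq 0$. Here $m\geq 1$, since $f$ is transcendental. The numbers
$M_k=\max_{0\leq i<m}|c_{k+i}|$ would satisfy $M_k\leq k^{O(1)}M_{k+1}$ and would not
be eventually zero, so $M_k\geq e^{-O(k\log k)}$ for large $k$. But \eqref{kappa} and
Cauchy's inequality give $|c_k|=O(e^{-\ep k^2})$ for some $\ep>0$.

Apply Lemma~\ref{pivot} with $\Lambda_K=\lambda_K$ and $\omega_K=w_K$. For
$K=s'n+\sigma$ with $0\leq\sigma<s'$, take $R=q^{2n+1}$ in \eqref{delta}. This gives
\begin{align*}
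\lg\big|w_K\delta_K(z^jf^{(k)})\big|&\leq s'n^2+2n(j-s'n)+2\kappa n^2+O(n+D)\\
&=-gn^2+2jn+O(n+D).
\end{align*}
Let $n_r=\lfloor p_r/s'\rfloor$ and $V=\sum_r n_r^2$. Since $p_r\geq r$, we have
$V\geq(1+o(1))U^3/(3s'^2)$ as $D\to\infty$. The sum of $j^2$ over the $U$ functions is
at most
\[
\frac{U^3}{3J^2}\leq(1+o(1))\Big(\frac{s'}{J}\Big)^2V.
\]
Expand the determinant, and apply the Cauchy--Schwarz inequality to each of its $U!$
terms. The error terms total $O(\sqrt{UV}+U^2)=o(V)$, so
\[
0\leq\big(-g+2s'/J+o(1)\big)V.
\]
This proves (1).

\smallskip
(2) Suppose that $f$ satisfies the hypotheses of (2), so that we may take $\kappa<s/2$.
By Lemma~\ref{equation}, $f$ satisfies an equation \eqref{qdiff}. Choose one for which
$d:=\max_i\deg a_i$ is least. After rescaling $z$ by a power of $q$ and clearing
denominators, we may assume that $a_0\neq 0$. We have $d\geq 1$, and \eqref{kappa} also
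holds with $5d/4$ in place of $\kappa$. If $s>3d$, we replace $s$ by $3d$ and $\kappa$
by $5d/4$. Thus we may assume that
\[
2\kappa<s\leq 3d.
\]

We first bound the denominators at the negative powers of $q$. For $n\in\Z$, let
$\phi_n$ be the expansion of $f(q^n(1+\ep))$ modulo $\ep^s$. By hypothesis,
$\phi_n\in\Q[\ep]/(\ep^s)$. Call an element of this ring integral if its coefficients
are integers. Choose $l_0\geq 0$ such that $a_0(q^{-l})\neq 0$ for $l>l_0$. After
multiplying $f$ and $b$ by a positive integer, we may assume that $\phi_n$ is integral
for $n\geq-l_0$. For $l\in\Z$ define
\[
\Delta_l(\ep):=\prod_{l_0<k\leq l}q^{dk}a_0\big(q^{-k}(1+\ep)\big)\in\Z[\ep],
\]
where an empty product is $1$. Then $\Delta_l(0)\neq 0$, and
$\lg|\Delta_l(0)|\leq dl^2/2+O(l)$ for $l\geq 0$. Let $e\geq 0$ be an integer with
$\deg b\leq e$. We claim that
\begin{equation}\label{backward}
q^{el}\Delta_l\,\phi_{-l}\quad\text{is integral for all } l\geq 0.
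\end{equation}
This is clear for $l\leq l_0$. For $l>l_0$, put $z=q^{-l}(1+\ep)$ in \eqref{qdiff} and
multiply by $q^{(d+e)l}\Delta_{l-1}$. The term $i=0$ becomes
$q^{el}\Delta_l\phi_{-l}$, and every other term is integral by induction.

Let $H$ be large, and put $h:=\min(s,d)$ and $P:=hH$. Consider the $P+dH$ functions
\[
z^j\quad(0\leq j<P),\qquad\quad z^jf(q^{-i}z)\quad(0\leq j<d,\ 1\leq i\leq H).
\]
They are linearly independent over $\Q$, by the minimality of $d$. For $K=sn+\sigma$
with $0\leq\sigma<s$, let $\Lambda_K(F)$ be the coefficient of $\ep^\sigma$ in
\[
q^{eH}\,\Delta_{H-n}(\ep)\,F\big(q^n(1+\ep)\big).
\]
By \eqref{backward}, $\Lambda_K$ takes integer values on all of our functions. It has
the form required in Lemma~\ref{pivot}, with
$\omega_K=q^{eH+n\sigma}\Delta_{H-n}(0)\,w_K/\sigma!$. Hence
\begin{equation}\label{omega}
\lg|\omega_K|\leq\frac{K^2}{s}+\frac d2\max(H-n,0)^2+O(K+H).
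\end{equation}
The middle term, summed over all $K$, is $sdH^3/6+O(H^2)$.

The rows $r<P$ of the determinant in Lemma~\ref{pivot} have $p_r=r$, and the other rows
vanish on the polynomial columns. So the determinant is
$\pm\prod_{r<P}\omega_r$ times the minor formed by the rows $r\geq P$ and the columns
$z^jf(q^{-i}z)$. The first term of \eqref{omega}, summed over $K<P$, is
$P^3/(3s)+O(H^2)$.

To estimate the minor, take $R=q^{i+K/\kappa}$ in \eqref{delta}. This is allowed
because $i\geq 1$ and $K/\kappa\geq 2n$. With \eqref{kappa} it gives
\[
\lg\big|\delta_K\big(z^jf(q^{-i}z)\big)\big|\leq-\frac{K^2}{2\kappa}-Ki+O(K+H).
\]
Since $2\kappa<s$, the quantity $K^2/s-K^2/(2\kappa)+O(K)$ is bounded above. Also
$p_r\geq r$. So, apart from the middle term of \eqref{omega}, an entry of the minor in
row $r$ with shift $i$ has $\lg$ at most $-ri+O(H)$. In each term of the expansion of
the minor, $r$ runs from $P$ to $P+dH-1$, and each $i\in\{1,\dots,H\}$ occurs $d$ times.
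By the rearrangement inequality, the sum of the products $ri$ is at least
\[
\sum_{u=0}^{dH-1}(P+u)\big(H-\lfloor u/d\rfloor\big)
=\frac{PdH^2}{2}+\frac{d^2H^3}{6}+O(H^2).
\]
Combining these estimates with Lemma~\ref{pivot}, we find that $0\leq EH^3+O(H^2)$,
where
\[
E:=\frac{h^3}{3s}+\frac{sd}{6}-\frac{hd}{2}-\frac{d^2}{6}.
\]
If $s\leq d$, then $E=s(s-d)/3-d^2/6<0$. If $d\leq s\leq 3d$, then
$E=d^3/(3s)+sd/6-2d^2/3$. This is convex in $s$, and it equals $-d^2/6$ at $s=d$ and
$-d^2/18$ at $s=3d$. So $E<0$ in every case, which is a contradiction for large $H$.
\end{proof}

\section{Extension to infinitely many derivatives}

Put $\beta:=4/\pi^2$, and call an entire function \emph{fully integral} if all of its
derivatives are integers at every $q^n$ with $n\geq 0$. These functions form a ring
which contains $z$.

For an integer $x\geq 1$, consider the symmetric matrix with entries $x-\max(n,j)$,
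where $0\leq n,j<x$. It has the positive eigenvector and the eigenvalue
\[
v_n=\sin\frac{(x-n)\pi}{2x+1},\qquad
\rho_x=\frac1{4\sin^2\frac{\pi}{4x+2}}\sim\beta x^2.
\]
Indeed, after reversing the indices the matrix is $(\min(i,j))_{1\leq i,j\leq x}$. Its
inverse sends $(u_i)$ to $(2u_i-u_{i-1}-u_{i+1})$, where $u_0=0$ and $u_{x+1}=u_x$. Note
that $1/(2x)\leq v_n\leq 1$. The next lemma takes the place of Lemma~\ref{zero}.

\begin{lemma}\label{zeroall}
Suppose that $0<c<\beta$, and that the integer $x_1$ is sufficiently large in terms of
$c$ and $q$. Let $F\neq 0$ be fully integral, with $\lg|F|_{q^{x+1}}\leq q^{cx^2}$ for
all integers $x\geq x_1$. Then $F$ vanishes at $1$ to order less than $q^{\rho_{x_1}}$.
\end{lemma}

\begin{proof}
Let $m_j$ be the order of $F$ at $q^j$, let $x\geq x_1$, and put
$G=F/\prod_{j<x}(z-q^j)^{m_j}$. On the circle $|z|=q^{x+1}$ we have $|z-q^j|\geq q^x$
for $j<x$. So for $n<x$ the maximum principle gives
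\[
1\leq|F^{(m_n)}(q^n)|
=m_n!\,|G(q^n)|\prod_{j<x,\ j\neq n}|q^n-q^j|^{m_j}
\leq m_n^{m_n}\,|F|_{q^{x+1}}\prod_{j<x}q^{m_j(\max(n,j)-x)}.
\]
Take logarithms, multiply by $v_n$, and sum over $n<x$. With the convention
$0\lg 0=0$, we obtain
\begin{equation}\label{eigen}
\sum_{j<x}v_jm_j(\rho_x-\lg m_j)\leq xq^{cx^2}.
\end{equation}

Say that $x$ is good if $m_j\leq q^{\rho_x-1}$ for all $j<x$. Jensen's formula gives
$\sum_{j<x}m_j=O_F(q^{cx^2})$, so all large $x$ are good. If $x>x_1$ is good, then
\eqref{eigen} shows that
\[
m_j\leq 2x^2q^{cx^2}\leq q^{\rho_{x-1}-1}\qquad(j<x),
\]
so $x-1$ is good. Hence $x_1$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Suppose that $f$ is fully integral and that the inequality fails. Then for some
$\eta\in(0,1/4)$ we have $\lg|f|_{q^x}\leq q^{(1-4\eta)\beta x^2}$ for all large $x$.
Let $x_1$ be a large integer, and put
$T=\lceil q^{\rho_{x_1}}\rceil=q^{(\beta+o(1))x_1^2}$.

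Consider the functions $z^jf(z)^k$ with $0\leq j<T^{1-\eta}$ and $0\leq k<T^{2\eta}$.
There are at least $T^{1+\eta}$ of them. Their derivatives of order less than $T$ at
$1$ are integers of size $\exp(O(T\log T))$. By Siegel's lemma, some non-trivial integer
combination $F$ of these functions vanishes to order at least $T$ at $1$ and has
coefficients of size $\exp(O(T^{1-\eta}\log T))$. For $x\geq x_1$ we have
\[
\lg|F|_{q^{x+1}}\leq O\big(T^{1-\eta}(x+\log T)\big)
+T^{2\eta}q^{(1-4\eta)\beta(x+1)^2}\leq q^{(1-\eta/2)\beta x^2}.
\]
Lemma~\ref{zeroall} forces $F=0$. So $f$ is algebraic, and hence is a polynomial.

It remains to construct the examples. For real $T>1$ put $x=\sqrt{(\lg T)/\beta}$, and
define
\[
m_n(T):=\Big\lfloor T\cos\frac{\pi n}{2x}\Big\rfloor\quad(0\leq n<x),\qquad
m_n(T):=0\quad(n\geq x).
\]
Each $m_n(T)$ is non-decreasing and unbounded. As $T$ increases, write down the node
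$q^n$ each time that $m_n(T)$ increases by one, breaking ties arbitrarily. Define
$\Pi_K$, $\lambda_K$ and $w_K$ for this sequence of nodes by the formulas of Section~2.
As in Lemma~\ref{examples}, we choose rational numbers $c_K$ with $|c_Kw_K|\leq 1$, with
at least two choices at each step, so that
$\lambda_K(\sum_{j\leq K}c_j\Pi_j)\in\Z$. We will estimate $f:=\sum_Kc_K\Pi_K$.

Suppose that $z_K=q^n$ is written at time $T$. Then $n<x$ and
$\Pi_K=\prod_{j<x}(z-q^j)^{m_j}$, where $m_j=T\cos(\pi j/2x)+O(1)$. In particular,
$K\asymp Tx$. From the identity
\[
\int_0^1\big(1-\max(\theta,u)\big)\cos\frac{\pi u}{2}\,du=\beta\cos\frac{\pi\theta}{2}
\qquad(0\leq\theta\leq 1)
\]
and Stirling's formula, we obtain
\[
\sum_{j<x}m_j\big(x-\max(n,j)\big)=\beta x^2T\cos\frac{\pi n}{2x}+O(Tx)
=\lg m_n!+O(K).
\]
Since $|q^n-q^j|\geq q^{\max(n,j)-1}$ for $j\neq n$, and since $nm_n=O(K)$, it follows
that $\lg|w_K|\geq Kx-O(K)$. Therefore
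\[
\lg|c_K\Pi_K|_{q^y}\leq-\sum_{j<x}m_j\big(x-\max(y,j)\big)+O(K).
\]

Fix $\ep\in(0,1)$, and let $y$ be large. If $x\geq(1+\ep)y$, then every term of the last
sum is non-negative. Those with $j\leq x/2$ contribute at least $\ep Kx/4$, so
$|c_K\Pi_K|_{q^y}\leq q^{-K}$. The remaining indices satisfy
$K=O\big(yq^{\beta(1+\ep)^2y^2}\big)$, and for them
$|c_K\Pi_K|_{q^y}\leq(2q^{2y})^K$ because $|w_K|\geq 1$. Thus $f$ is entire, and
\[
\lg\lg|f|_{q^y}\leq\big(\beta(1+\ep)^2+o(1)\big)y^2.
\]
Every $q^n$ occurs infinitely often among the nodes, so $f$ is fully integral. We obtain
uncountably many functions in this way, and only countably many of them are
polynomials. Since $\ep$ is arbitrary, the others give equality in the theorem.
\end{proof}

\end{document}
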